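\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand\e{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\one{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\allowdisplaybreaks[4]

\begin{document}
\title{\textbf{Uniqueness of topological solutions of non-Abelian self-dual Chern-Simons systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non-Abelian Chern-Simons system
\[
\Delta u_i+\frac1{\e^2}\sum_{j=1}^nK_{ij}e^{u_j}\Big(1-\sum_{m=1}^nK_{jm}e^{u_m}\Big)=4\pi\sum_{s=1}^{N_i}\delta_{p_{is}},\qquad i=1,\dots,n,
\]
on a flat torus or on $\R^2$, where $K$ is the Cartan matrix of an arbitrary semisimple Lie algebra. We prove that for every choice of vortex points there is exactly one topological solution when $\e$ is small, and that it is strictly stable. The vortices may also collapse as $\e\to0$, provided each mutual distance is large or small compared with $\e$. The main step is a classification in the plane: if all vortices lie at one point, with arbitrary multiplicities, then the topological solution is radially symmetric, unique and non-degenerate. The system is not cooperative, so moving planes are not available. We obtain the symmetry from a new monotonicity formula built on the family of all decaying radial solutions.
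\end{abstract}

\section{Introduction}
The subject of this paper is the elliptic system
\begin{equation}\label{CS}
\Delta u_i+\frac1{\e^2}\sum_{j=1}^nK_{ij}e^{u_j}\Big(1-\sum_{m=1}^nK_{jm}e^{u_m}\Big)=4\pi\sum_{s=1}^{N_i}\delta_{p_{is}}\quad\text{in }\Omega,\qquad i=1,\dots,n.
\end{equation}
Here $\Omega$ is a flat two-dimensional torus or $\R^2$, $\e>0$, the $N_i\ge0$ are integers, and the vortex points $p_{is}$ need not be distinct. For a solution, $u_i-2\sum_s\ln|x-p_{is}|$ is required to be bounded near the vortex points, and is then smooth there. We always assume that
\begin{equation}\label{H}
K_{ij}\le0\ \text{ for } i\ne j,\qquad K=SD,
\end{equation}
with $S$ symmetric positive definite and $D$ positive diagonal. The Cartan matrix of any semisimple Lie algebra satisfies \eqref{H}, and so does its transpose. It is classical that under \eqref{H} the entries of $K^{-1}$ are nonnegative. Hence
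\[
b=K^{-1}\one,\qquad \one=(1,\dots,1)^T,
\]
has positive components.

System \eqref{CS} comes from the relativistic non-Abelian Chern-Simons model of Kao-Lee \cite{KaoLee} and Dunne \cite{Dunne}. The Higgs field $\phi$ takes values in the complexified Lie algebra of the gauge group, and the self-duality equations are
\[
D_-\phi=0,\qquad F_{+-}=\frac1{\kappa^2}\big[v^2\phi-[[\phi,\phi^\dagger],\phi],\phi^\dagger\big].
\]
Let the gauge field lie in the Cartan subalgebra and let $\phi=\sum\phi_iE_i$ be a combination of the simple root vectors. Then, after normalization, $u_i=\ln|\phi_i|^2$ solves \eqref{CS}, and the $p_{is}$ are the zeros of $\phi_i$; see \cite{Dunne,Yang}. The constant state $e^{u_i}=b_i$ is the principal embedding vacuum. For $n=1$ and $K=1$ one recovers the Abelian equation of Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW},
\begin{equation}\label{Ab}
\Delta u+\frac1{\e^2}e^u(1-e^u)=4\pi\sum_{s=1}^N\delta_{p_s}.
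\end{equation}

A solution of \eqref{CS} in $\R^2$ is called \emph{topological} if $e^{u_i}\to b_i$ as $|x|\to\infty$ for all $i$. On a torus we call a solution topological if
\begin{equation}\label{top}
\big|\{x\in\Omega:\ e^{u_i(x)}\ge b_i/2\ \text{ for all } i\}\big|\ge|\Omega|/2 .
\end{equation}
The customary definition concerns a family of solutions and asks that $e^{u_i}\to b_i$, a.e.\ or in $L^2$, as $\e\to0$. Such a family satisfies \eqref{top} for small $\e$. Conversely, \eqref{top} implies $\|e^{u_i}-b_i\|_{L^2(\Omega)}\le C\e$ by Lemma \ref{apriori} below.

Let $L$ be the linearization of the left side of \eqref{CS} at a solution $u$. We call $u$ \emph{non-degenerate} if $L:H^2\to L^2$ is an isomorphism. We call it \emph{strictly stable} if $-\int_\Omega Lh\cdot S^{-1}h\ge c\|h\|_{H^1}^2$ for some $c>0$ and all $h\in H^2$. Strict stability implies non-degeneracy.

Topological solutions of \eqref{Ab} were constructed by Wang \cite{Wang} and Spruck-Yang \cite{SY} in the plane, and by Caffarelli-Yang \cite{CY} on a torus. The radial one was shown to be unique in \cite{CHMY}. The basic uniqueness results for several vortices are due to Choe, Tarantello and Huang-Lin.

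\smallskip\noindent
{\bf Theorem A.} \cite{Choe,Tar} {\it For any fixed vortex points, \eqref{Ab} has exactly one topological solution when $\e$ is small.}

\smallskip\noindent
{\bf Theorem B.} \cite{Choe,HL} {\it There is $C(N)$ such that \eqref{Ab}, with $\Omega=\R^2$ and $\e=1$, has exactly one topological solution if the distances between distinct vortex points are all at least $C(N)$ or all at most $1/C(N)$. On a torus, Theorem A remains true for vortex points depending on $\e$, provided every cluster of vortices satisfies one of these two conditions in the limit, after rescaling by $\e$.}

\smallskip
For $n\ge2$ there is a well developed existence theory. Yang \cite{Yang} found a topological solution in the plane for every Cartan matrix. On a torus, Nolasco-Tarantello \cite{NT} treated $SU(3)$; for rank two, for $SU(n+1)$ and for general Cartan matrices see \cite{HT1}, \cite{HY,HT2} and \cite{HLY}. The possible behaviors at infinity of radial $SU(3)$ solutions were determined in \cite{HuangLinRadial}.

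Much less is known about uniqueness. It was proved by Chern-Chen-Lin \cite{CCL} and Huang-Lee-Lin \cite{HLL} for a different system, the skew-symmetric one with two Higgs fields, to which the method of moving planes applies. Kim-Lee \cite{KimLee} proved it for the two-component Gudnason model on a torus in a weak-coupling regime. We know of no analogue of Theorem A for any simple Lie algebra of rank $n\ge2$. The difficulty is that \eqref{CS} is neither cooperative nor competitive, already for $SU(3)$ (see \cite{KLL}). Comparison arguments and moving planes, on which the Abelian theory rests, are therefore not available.

Our main result gives Theorems A and B for all gauge groups.

\begin{theorem}\label{main}
Assume \eqref{H} and let $N\ge0$. There is $C_0=C_0(K,N,\Omega)>1$ with the following property. Suppose that $\sum_iN_i\le N$ and that each pair $p,q$ of vortex points satisfies
\begin{equation}\label{sep}
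(a)\quad \operatorname{dist}(p,q)\ge C_0\e\qquad\text{or}\qquad(b)\quad \operatorname{dist}(p,q)\le\e/C_0 .
\end{equation}
If $\Omega$ is a torus, suppose also that $\e<1/C_0$. Then \eqref{CS} has exactly one topological solution, and this solution is strictly stable.
\end{theorem}

The alternative in \eqref{sep} may vary from pair to pair. A fixed configuration satisfies \eqref{sep} for all small $\e$, which gives the following.

\begin{corollary}
For every semisimple Lie algebra and every choice of vortex points on a torus or in $\R^2$, system \eqref{CS} has exactly one topological solution for all small $\e$.
\end{corollary}

Theorem \ref{main} rests on the classification of solutions with a single vortex point. Here there is no small parameter, and no symmetry, sign or stability is assumed.

\begin{theorem}\label{one}
Assume \eqref{H}. Let $\Omega=\R^2$ and $p_{is}=0$ for all $i,s$. For any $\e>0$ and any $N_1,\dots,N_n\ge0$, system \eqref{CS} has exactly one topological solution. It is radially symmetric and strictly stable.
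\end{theorem}

We do not claim uniqueness when some of the distances are comparable with $\e$. In that regime the problem reduces to the plane in the following sense. Let $\e_k\to0$, and let the vortex points $p^k_{is}$ depend on $k$, with the $N_i$ fixed. Along a subsequence there are centers $q_1^k,\dots,q_l^k\in\Omega$, indices $j(i,s)$ and points $\hat p_{is}\in\R^2$ such that
\begin{equation}\label{cluster}
\frac{\operatorname{dist}(q_j^k,q_m^k)}{\e_k}\to\infty\quad(j\neq m),\qquad p_{is}^k=q^k_{j(i,s)}+\e_k\big(\hat p_{is}+o(1)\big).
\end{equation}
Let $\mathcal T_j$ be the set of topological solutions in $\R^2$ with $\e=1$ whose vortex points are the $\hat p_{is}$ with $j(i,s)=j$.

\begin{theorem}\label{count}
Assume \eqref{H} and \eqref{cluster}, and suppose that all elements of $\mathcal T_1,\dots,\mathcal T_l$ are non-degenerate. Then these sets are finite, and for large $k$ system \eqref{CS} has exactly $\prod_{j=1}^l\#\mathcal T_j$ topological solutions.
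\end{theorem}

Let us outline the proof of Theorem \ref{one}, with $\e=1$. For a radial solution $v$ which tends to the vacuum at infinity, put
\[
Y=\one+r\,(v'-\one+Ke^v).
\]
Although \eqref{CS} is not cooperative, $Y$ solves a first order system which is cooperative in the direction of decreasing $r$. Hence $Y>0$. This positivity implies that every decaying radial solution is stable outside any disc, even with free boundary values. It follows that exactly one such solution takes a given value $a\in\R^n$ at a given radius $r$, and that its slope $rv'=\Lambda(r,a)$ is a decreasing map of $a$. For an arbitrary solution $u$ we then show that, in a suitable Euclidean norm,
\[
M(r)=\int_0^{2\pi}\big(\|ru_r-\Lambda(r,u)\|^2-\|u_\theta\|^2\big)\,d\theta
\]
is nondecreasing in $r$. It tends to $0$ at infinity, while $u_\theta\to0$ at the origin. This forces $u_\theta\equiv0$. Theorems \ref{main} and \ref{count} then follow from a gluing argument and from a priori estimates that use no sign information on $u$.

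Several ingredients have precedents. The expression $v'-\one+Ke^v$ is the Bogomol'nyi operator for a planar domain wall (see \cite{JLW} for $n=1$). Identity \eqref{two} below has the form of the uniqueness argument of Lasry-Lions \cite{LL}. The map $\Lambda$ is the slope of a field of extremals in the classical sense. For scalar equations, G\'alvez-Mira \cite{GM} compare a solution with a family of model solutions and conclude by counting indices; for our system the monotonicity of $M$ takes the place of that count. The gluing follows Choe \cite{Choe} and Huang-Lin \cite{HL}.

Section 2 fixes the notation and contains the a priori estimates. Theorem \ref{one} is proved in Section 3, and Theorems \ref{main} and \ref{count} in Section 4.

\section{Preliminaries}
Replacing $u_j$ by $u_j+\ln D_{jj}$ turns $K$ into $S$ and preserves all the notions defined above. So we assume from now on that \emph{$K$ is symmetric and positive definite, with $K_{ij}\le0$ for $i\ne j$}. We also rescale, and work with $\e=1$ on $X=\Omega/\e$. Functions on a torus are identified with periodic functions on $\R^2$.

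Products, powers, exponentials and inequalities of vectors in $\R^n$ are understood componentwise, and $\xi\cdot\eta=\sum\xi_i\eta_i$. We also use
\[
\langle\xi,\eta\rangle=\xi\cdot K^{-1}\eta,\qquad\|\xi\|^2=\langle\xi,\xi\rangle,\qquad\text{so that}\quad\langle K\xi,\eta\rangle=\xi\cdot\eta .
\]
For $a\in\R^n$ put
\[
\sigma(a)=\one-Ke^a=K(b-e^a),\qquad f(a)=-K\big(e^a\sigma(a)\big),\qquad W(a)=\tfrac12\|\sigma(a)\|^2,
\]
and let $a_*=\ln b$. With $\nu_i=\sum_s\delta_{p_{is}}$, the system reads
\begin{equation}\label{sys}
\Delta u=f(u)+4\pi\nu\quad\text{in }X.
\end{equation}
The map $f$ is the gradient of $W$ with respect to $\langle\cdot,\cdot\rangle$. Thus $f'(a)$ is self-adjoint for this product, and
\begin{equation}\label{hess}
\langle f'(a)h,h\rangle=\|K(e^ah)\|^2-\big(e^a\sigma(a)\big)\cdot h^2 .
\end{equation}
We have $f(a_*)=0$, the matrix $f'(a_*)$ is positive definite, and
\begin{equation}\label{well}
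\inf\{W(a):\|a-a_*\|\ge\eta\}>0\quad\text{for every }\eta>0.
\end{equation}

To remove the singularities, fix a radial function $\ell\le0$ which is smooth away from $0$, equals $2\ln|x|$ near $0$, and vanishes for $|x|\ge1$. Put
\[
(\Gamma_\nu)_i=\ln b_i+\sum_s\ell(\cdot-p_{is}),\qquad g_\nu=4\pi\nu-\Delta\Gamma_\nu .
\]
The functions $e^{\Gamma_\nu}$ and $g_\nu$ are smooth and depend continuously on the vortex points. For $u=\Gamma_\nu+w$, system \eqref{sys} becomes
\begin{equation}\label{weq}
\Delta w=f(\Gamma_\nu+w)+g_\nu .
\end{equation}
Note that $f(\Gamma_\nu+w)$ and $f'(\Gamma_\nu+w)$ are polynomials in $e^{\Gamma_\nu}e^w$.

The first two lemmas are standard.

\begin{lemma}\label{decay}
If $\Delta u=f(u)$ outside a disc and $u\to a_*$ at infinity, then $u-a_*$, $\nabla u$ and $\nabla^2u$ decay exponentially.
\end{lemma}
\begin{proof}
Let $z=\|u-a_*\|^2$. For some $\mu>0$ and all large $|x|$ we have $\Delta z\ge2\langle f(u),u-a_*\rangle\ge\mu^2z$. Since $\Delta e^{-\mu|x|}\le\mu^2e^{-\mu|x|}$, the scalar maximum principle gives $z\le Ce^{-\mu|x|}$. Interior estimates bound the derivatives.
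\end{proof}

\begin{lemma}\label{fred}
Let $\mathcal O$ be $\R^2$ or the exterior of a disc. Let $B(x)$ be a bounded field of self-adjoint matrices tending to $f'(a_*)$ at infinity. Suppose that
\[
Q(h)=\int_{\mathcal O}\|\nabla h\|^2+\langle Bh,h\rangle>0\qquad\text{for all }0\ne h\in H^1_0(\mathcal O).
\]
Then $Q(h)\ge c\|h\|_{H^1}^2$, and $\Delta-B:H^2\cap H_0^1\to L^2$ is an isomorphism.
\end{lemma}
\begin{proof}
Write $Q=Q_*+Q_1$, where $Q_*$ is the coercive form with coefficient $f'(a_*)$. Then $Q_1$ is weakly sequentially continuous. If $Q_*(h_k)=1$ and $Q(h_k)\to0$, a weak limit $h$ satisfies $Q_1(h)=-1$ and $Q(h)\le0$, which is impossible. The last assertion follows from the Lax-Milgram theorem and elliptic regularity.
\end{proof}

In the Abelian case a priori estimates start from the inequality $u<0$. We use the quantization of the physical energy instead.

\begin{lemma}\label{apriori}
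Let $\sum N_i\le N$. There are constants $C$ and $\e_1>0$, depending only on $K,N,\Omega$, with the following property. If $X=\R^2$, or if $X$ is a torus and $\e<\e_1$, then every topological solution $u=\Gamma_\nu+w$ of \eqref{sys} satisfies
\[
\int_X|e^u-b|^2\le C,\qquad\|w\|_{C^3(X)}\le C .
\]
\end{lemma}
\begin{proof}
We take $\e_1$ so small that the discs of fixed radius used below embed in $X$. Write $U=e^u$, $\phi=e^{u/2}$, $\sigma=\sigma(u)$ and $G=U\cdot\sigma^2\ge0$. The function $U$ is smooth and $\phi$ is locally Lipschitz.

\emph{Step 1: the energy identity.} Away from the vortex points,
\begin{equation}\label{DU}
\Delta U_i=4|\nabla\phi_i|^2+U_if_i(u).
\end{equation}
Moreover $U\cdot f(u)=-(\one-\sigma)\cdot(U\sigma)=G-U\cdot\sigma$. We integrate over $X$, using Lemma \ref{decay} in the plane. Equation \eqref{weq} gives $\int_XK(U\sigma)=4\pi(N_1,\dots,N_n)^T$, and then the sum of the equations \eqref{DU} gives
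\begin{equation}\label{energy}
\int_X\big(4|\nabla\phi|^2+G\big)=\int_XU\cdot\sigma=4\pi\sum_ib_iN_i .
\end{equation}

\emph{Step 2: $U\le C$.} By the Cauchy-Schwarz inequality,
\[
(U\cdot KU-\one\cdot U)^2=(U\cdot\sigma)^2\le(\one\cdot U)\,G .
\]
Hence $G\ge c|U|^3-C$. By \eqref{energy}, $\phi$ is bounded in $H^1(B_2(x))$, and so in every $L^p(B_2(x))$ with $p<\infty$, uniformly in $x$. By \eqref{DU} we have $\Delta U_i\ge U_if_i(u)$, and the right side is bounded in $L^2(B_2(x))$. The local bound for subsolutions \cite[Theorem 8.17]{GT} gives $U\le C$.

\emph{Step 3: the $L^2$ bound.} Let $\tau=\min_i\phi_i/\sqrt{b_i}$. Where $\tau\ge1/2$ we have $G\ge c|U-b|^2$. In particular, $G$ is bounded below by a positive constant where $1/2\le\tau\le1/\sqrt2$. Let $\zeta$ be the continuous function which equals $1$ for $\tau\le1/2$, equals $0$ for $\tau\ge1/\sqrt2$, and is affine in $\tau$ in between. Then $|\nabla\zeta|\le C\sqrt G\,|\nabla\phi|$, so $\int_X|\nabla\zeta|\le C$ by \eqref{energy}.

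In the plane $\zeta$ has compact support. On the torus it vanishes on at least half of $X$, by \eqref{top}. In both cases the Sobolev inequality $\|\zeta\|_{L^2}\le C\|\nabla\zeta\|_{L^1}$ holds, and by scale invariance its constant does not depend on $\e$. Therefore
\begin{equation}\label{area}
|\{\tau\le1/2\}|\le C .
\end{equation}
Together with Step 2 and \eqref{energy}, this gives $\int_X|U-b|^2\le C$.

\emph{Step 4: the bound for $w$.} By Step 2 and \eqref{weq}, $|\Delta w|\le C$. Also $w\le C-\Gamma_\nu$, so $\int_{B_1(x)}w_i^+\le C$. The mean value inequality gives $w_i\le C_1$ everywhere.

By \eqref{area} there is a fixed $R$ such that every disc $B_R(x)$ contains a point with $\tau>1/2$. At that point $w_i\ge u_i-\ln b_i\ge-\ln4$ for all $i$. Harnack's inequality for the nonnegative functions $C_1-w_i$, whose Laplacians are bounded, now gives $w_i(x)\ge-C$. Interior estimates for \eqref{weq} complete the proof.
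\end{proof}

\section{Symmetry and uniqueness for a single vortex point}
We use polar coordinates $(r,\theta)$. By a \emph{decaying radial solution} we mean a solution of
\begin{equation}\label{ode}
(rv')'=rf(v),\qquad v(r)\to a_*\ \text{ as }r\to\infty,
\end{equation}
defined on $[R,\infty)$ for some $R>0$, or on $(0,\infty)$. It is not required to have any sign or monotonicity. To such a solution we attach
\[
V=e^v,\qquad Y=\one+r\big(v'-\sigma(v)\big).
\]

\begin{lemma}\label{pos}
Every decaying radial solution satisfies
\begin{equation}\label{Yeq}
Y'=K(VY)-\one,
\end{equation}
and all components of $Y$ are positive.
\end{lemma}
\begin{proof}
Since $\sigma(v)'=-K(Vv')$, we have
\[
Y'=-rK(V\sigma)-\sigma+rK(Vv')=K\big(V(Y-\one)\big)-\sigma=K(VY)-\one .
\]
By Lemma \ref{decay}, $Y\to\one$ at infinity. Suppose that some component of $Y$ vanishes somewhere. Let $r_0$ be the largest radius at which this happens, say $Y_i(r_0)=0$. Then $Y(r_0)\ge0$ and $Y_i'(r_0)\ge0$. But \eqref{Yeq} gives
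\[
Y_i'(r_0)=\sum_{j\ne i}K_{ij}V_j(r_0)Y_j(r_0)-1\le-1,
\]
a contradiction.
\end{proof}

We draw two consequences, one nonlinear and one linear.

\begin{lemma}\label{ident}
(i) Let $v,\tilde v$ be decaying radial solutions, $h=v-\tilde v$ and $\Phi(t)=e^t-1-t$. Then
\begin{equation}\label{two}
\frac d{dr}\langle Y-\tilde Y,h\rangle=\frac1r\|Y-\tilde Y\|^2+(VY)\cdot\Phi(-h)+(\tilde V\tilde Y)\cdot\Phi(h).
\end{equation}
The right side is nonnegative, and it is positive wherever $h\neq0$.

(ii) Let $v$ be a decaying radial solution on $[R,\infty)$. For every $h\in H^1(\{|x|>R\})$, radial or not,
\begin{equation}\label{stab}
Q_R(h):=\int_{|x|>R}\|\nabla h\|^2+\langle f'(v)h,h\rangle\ \ge\ \int_{|x|>R}\frac{(VY)\cdot h^2}{|x|}+\int_{|x|=R}V\cdot h^2\,ds .
\end{equation}
\end{lemma}
\begin{proof}
(i) By the definition of $Y$,
\begin{equation}\label{dY}
Y-\tilde Y=r\big(h'+K(V-\tilde V)\big).
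\end{equation}
By \eqref{Yeq} and \eqref{dY}, the left side of \eqref{two} equals
\[
(VY-\tilde V\tilde Y)\cdot h+\frac1r\|Y-\tilde Y\|^2-(Y-\tilde Y)\cdot(V-\tilde V).
\]
In the first and third terms, the coefficient of $Y$ is $Vh-V+\tilde V=V\Phi(-h)$, and the coefficient of $\tilde Y$ is $V-\tilde V-\tilde Vh=\tilde V\Phi(h)$. This proves \eqref{two}. The sign follows from Lemma \ref{pos}, since $\Phi(t)>0$ for $t\ne0$.

(ii) Expanding the square and using \eqref{hess}, we find
\[
r\big(\|h_r\|^2+\langle f'(v)h,h\rangle\big)=r\|h_r+K(Vh)\|^2+(VY)\cdot h^2-\partial_r\big(rV\cdot h^2\big).
\]
Integrate with respect to $dr\,d\theta$, and discard the square and the angular part of the gradient. This gives \eqref{stab} for smooth $h$ with bounded support. The general case follows by density, since $V$ and $Y$ are bounded on $[R,\infty)$.
\end{proof}

Next we show that the graphs of the decaying radial solutions foliate $(0,\infty)\times\R^n$.

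\begin{lemma}\label{field}
For each $R>0$ and $a\in\R^n$ there is exactly one decaying radial solution $v$ on $[R,\infty)$ with $v(R)=a$. The map $\Lambda(R,a)=Rv'(R)$ is of class $C^1$. With $A(R,a)=-D_a\Lambda(R,a)$ we have
\begin{align}
\langle A\xi,\xi\rangle&\ge R\,e^a\cdot\xi^2\qquad\text{for all }\xi\in\R^n,\label{Apos}\\
R\,\partial_R\Lambda&=A\Lambda+R^2f(a),\label{HJ}\\
\|\Lambda(R,a)\|&\le CR\,\|a-a_*\|\qquad\text{for }R\ge1,\ \|a-a_*\|\le1.\label{Lbound}
\end{align}
\end{lemma}
\begin{proof}
\emph{Existence and uniqueness.} Minimize
\[
I(v)=\int_R^\infty\Big(\frac12\|v'\|^2+W(v)\Big)r\,dr
\]
over $v\in H^1_{loc}([R,\infty))$ with $v(R)=a$. The function $v_0$ which is affine on $[R,R+1]$ and equals $a_*$ afterwards has $I(v_0)<\infty$. Minimizing sequences are bounded in $H^1_{loc}$ and $W\ge0$, so a minimizer $v$ exists. It solves the equation in \eqref{ode}. Since $I(v)<\infty$, both $\int_r^{r+1}W(v)$ and the oscillation of $v$ on $[r,r+1]$ tend to zero. By \eqref{well}, $v\to a_*$.

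If $\tilde v$ is another solution with $\tilde v(R)=a$, integrate \eqref{two} over $[R,\infty)$. The left side gives zero, so $\tilde v=v$.

\emph{Regularity.} Let $Z$ be the space of radial functions in $H^2\cap H^1_0(\{|x|>1\})$. Fix a radial $\chi\in C_c^\infty(\R^2)$ which equals $1$ on the unit circle. For $z\in Z$ put
\[
y=(a-a_*)\chi+z,\qquad\mathcal F(R,a,z)=\Delta y-R^2f(a_*+y).
\]
Since $H^2\subset L^\infty$ and $f(a_*)=0$, this is a $C^1$ map into the radial functions in $L^2$. By Lemma \ref{decay}, its zeros correspond exactly to the decaying radial solutions with $v(R)=a$, through $v(r)=a_*+y(r/R)$. At a zero, $D_z\mathcal F$ is an isomorphism by \eqref{stab} and Lemma \ref{fred}, after rescaling by $R$. The implicit function theorem and the uniqueness just proved show that $y\in H^2$ is a $C^1$ function of $(R,a)$. Hence so is $\Lambda=y'(1)$.

\emph{Proof of \eqref{Apos}.} The function $h=(D_av)\xi$ is radial, belongs to $H^2(\{|x|>R\})$, and satisfies
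\[
\Delta h=f'(v)h,\qquad h(R)=\xi,\qquad Rh'(R)=-A\xi .
\]
Integration by parts gives $Q_R(h)=2\pi\langle A\xi,\xi\rangle$. By \eqref{stab}, $Q_R(h)\ge2\pi R\,e^a\cdot\xi^2$.

\emph{Proof of \eqref{HJ}.} By uniqueness, $\Lambda(r,v(r))=rv'(r)$ for all $r\ge R$. Differentiating at $r=R$ gives $\partial_R\Lambda-A\Lambda/R=Rf(a)$.

\emph{Proof of \eqref{Lbound}.} In the stated range, $I(v)\le I(v_0)\le CR\|a-a_*\|^2$. By \eqref{ode}, $\big(\frac12\|v'\|^2-W(v)\big)'=-\|v'\|^2/r$. Therefore
\[
\frac12\|v'(R)\|^2=W(a)+\int_R^\infty\frac{\|v'\|^2}r\,dr\le W(a)+\frac{2I(v)}{R^2}\le C\|a-a_*\|^2 .\qedhere
\]
\end{proof}

We can now state the monotonicity formula, in integrated form.

\begin{lemma}\label{mono}
Let $u$ be a smooth solution of $\Delta u=f(u)$ in $\{|x|>R_0\}$, where $R_0\ge0$, with $u\to a_*$ at infinity. Put
\[
P=ru_r-\Lambda(r,u),\qquad T=u_\theta,\qquad A=A(r,u).
\]
Then for every $R>R_0$,
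\begin{equation}\label{MF}
\int_0^{2\pi}\|P(R,\theta)\|^2d\theta+2\int_{|x|>R}\frac{\langle AP,P\rangle+\langle AT,T\rangle}{|x|^2}\,dx=\int_0^{2\pi}\|T(R,\theta)\|^2d\theta .
\end{equation}
\end{lemma}
\begin{proof}
The equation reads $r(ru_r)_r=r^2f(u)-T_\theta$. Using \eqref{HJ} we obtain
\begin{align*}
rP_r&=r(ru_r)_r-r\,(\partial_R\Lambda)(r,u)+A(ru_r)\\
&=\big(r^2f(u)-T_\theta\big)-\big(A\Lambda+r^2f(u)\big)+A(P+\Lambda).
\end{align*}
Differentiating $P$ in $\theta$ gives $P_\theta=rT_r+AT$. Thus $(P,T)$ solves the Cauchy-Riemann type system
\[
rP_r=AP-T_\theta,\qquad rT_r=P_\theta-AT .
\]
Consequently
\[
\frac r2\,\partial_r\big(\|P\|^2-\|T\|^2\big)=\langle AP,P\rangle+\langle AT,T\rangle-\partial_\theta\langle P,T\rangle .
\]
By Lemma \ref{decay} and \eqref{Lbound}, $P$ and $T$ tend to zero uniformly as $r\to\infty$. Integrating over $r>R$ with respect to $r^{-1}dr\,d\theta$ gives \eqref{MF}.
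\end{proof}

\noindent\textbf{Proof of Theorem \ref{one}.} Here $\Gamma=\Gamma_\nu$ and $g=g_\nu$ are radial, and for $|x|\ge1$ we have $\Gamma=a_*$ and $g=0$.

\emph{Symmetry.} Let $u=\Gamma+w$ be any topological solution. Apply Lemma \ref{mono} with $R_0=0$. Since $w$ is smooth, $T=w_\theta=O(r)$ near the origin. So the right side of \eqref{MF} tends to $0$ as $R\to0$. By \eqref{Apos}, all terms on the left are nonnegative, and $\langle AT,T\rangle>0$ wherever $T\ne0$. Hence $T\equiv0$, and $u$ is radial.

\emph{Uniqueness.} Two topological solutions $v,\tilde v$ are therefore decaying radial solutions on $(0,\infty)$. Their difference $h$ is smooth at the origin. By \eqref{dY}, $\langle Y-\tilde Y,h\rangle$ tends to $0$ as $r\to0$. It also tends to $0$ as $r\to\infty$. Integrating \eqref{two} gives $h\equiv0$.

\emph{Stability.} Let $h\in H^1(\R^2)$ and let $R\to0$ in \eqref{stab}. Since $f'(v)$ is bounded,
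\[
\int_{\R^2}\|\nabla h\|^2+\langle f'(v)h,h\rangle\ge\int_{\R^2}\frac{(VY)\cdot h^2}{|x|}.
\]
The right side is positive unless $h=0$, so Lemma \ref{fred} gives strict stability.

\emph{Existence.} This is due to Yang \cite{Yang}; we include a short proof for our case. Consider radial $w\in H^1_{loc}(\R^2)$ with
\[
E=E(w)=\int_{\R^2}\frac12\|\nabla w\|^2+W(\Gamma+w)<\infty ,
\]
and let $J(w)=E(w)+\int\langle g,w\rangle$. By \eqref{well}, the set $\{|x|\ge1,\ \|w\|\ge1\}$ has area at most $CE$. Hence $\|w(r_0)\|\le1$ for some $r_0\in[1,C\sqrt{1+E}\,]$. For $r<1$ the Cauchy-Schwarz inequality gives $\|w(r)\|\le1+C\sqrt{E\ln(r_0/r)}$. Thus
\[
\|w\|_{L^2(B_1)}\le C+C\sqrt{E\ln(2+E)},\qquad J(w)\ge\tfrac12E-C .
\]
A minimizing sequence for $J$ is therefore bounded in $H^1_{loc}$, and a weak limit $w$ is a minimizer. By Trudinger's inequality, $e^w\in L^p_{loc}$ for all $p<\infty$. So $w$ is a weak, and then a smooth, solution of \eqref{weq}. As in Lemma \ref{field}, $E<\infty$ implies that $w\to0$ at infinity.\qed

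\medskip
The case $N_1=\dots=N_n=0$ of Theorem \ref{one} says that $u\equiv a_*$ is the only topological solution in $\R^2$ without vortices. This is used in the next section.

\section{Construction and uniqueness of topological solutions}
We consider the rescaled form of \eqref{cluster}. Either $X_k=\R^2$ for all $k$, or $X_k=\Omega/\e_k$ are tori with $\e_k\to0$. The mutual distances of the centers $q_1^k,\dots,q_l^k\in X_k$ tend to infinity. Each vortex point of $\nu^k$, seen from one of the centers, converges. Let $\hat\nu^j$ be the limit configuration seen from $q^k_j$, and write $\Gamma_k=\Gamma_{\nu^k}$ and $g_k=g_{\nu^k}$.

Choose $R_k\to\infty$ such that the discs $B_{3R_k}(q_j^k)$ are embedded and disjoint. Take smooth functions $\chi_0,\dots,\chi_l$ on $X_k$ with
\[
\sum_{j=0}^l\chi_j^2=1,\qquad|\nabla\chi_j|+|\nabla^2\chi_j|\le C/R_k ,
\]
such that, for $j\ge1$, $\chi_j$ equals $1$ on $B_{R_k}(q_j^k)$ and is supported in $B_{2R_k}(q_j^k)$. For $\psi=(\psi^1,\dots,\psi^l)\in\mathcal T_1\times\dots\times\mathcal T_l$ put
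\[
w^j=\psi^j-\Gamma_{\hat\nu^j},\qquad z_k^\psi=\sum_{j=1}^l\chi_j\,w^j(\cdot-q_j^k).
\]

\begin{lemma}\label{compact}
Let $u_k=\Gamma_k+w_k$ be topological solutions of \eqref{sys} on $X_k$. Then there is $\psi\in\mathcal T_1\times\dots\times\mathcal T_l$ such that $\|w_k-z_k^\psi\|_{L^\infty(X_k)}\to0$ along a subsequence.
\end{lemma}
\begin{proof}
Let $x_k\in X_k$ be arbitrary. Along a subsequence, each vortex point, seen from $x_k$, converges or goes to infinity. Let $\nu$ be the limit configuration. By Lemma \ref{apriori} we may assume that $w_k(x_k+\cdot)\to w$ in $C^2_{loc}(\R^2)$. Then $u=\Gamma_\nu+w$ solves \eqref{sys} in $\R^2$. By the same lemma, $e^u-b$ is Lipschitz and square integrable. Hence it tends to zero at infinity, and $u$ is topological.

The choices $x_k=q_j^k$ define $\psi^j\in\mathcal T_j$. Then $w_k-z_k^\psi\to0$ uniformly within any bounded distance of the centers. Suppose that $|w_k-z_k^\psi|(x_k)\ge c>0$ along a further subsequence. The distance from $x_k$ to the centers must then tend to infinity, so $z_k^\psi(x_k)\to0$. The limit of $u_k$ about $x_k$ has no vortices, so it equals $a_*$ by Theorem \ref{one}. Thus $w_k(x_k)\to0$ along a subsequence, a contradiction.
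\end{proof}

\begin{lemma}\label{glue}
Suppose that $\psi^1,\dots,\psi^l$ are non-degenerate. There is $\rho>0$ such that, for large $k$, \eqref{sys} has exactly one topological solution $\Gamma_k+w_k$ on $X_k$ with $\|w_k-z_k^\psi\|_{L^\infty}\le\rho$. It satisfies $\|w_k-z_k^\psi\|_{L^\infty}\to0$. If all the $\psi^j$ are strictly stable, then so is this solution for large $k$.
\end{lemma}
\begin{proof}
Write $z_k=z_k^\psi$ and
\[
F_k(w)=\Delta w-f(\Gamma_k+w)-g_k,\qquad L_k=\Delta-f'(\Gamma_k+z_k).
\]
The constants below, including that of the embedding $H^2(X_k)\subset L^\infty(X_k)$, do not depend on $k$.

\emph{The error.} Outside the discs $B_{2R_k}(q_j^k)$ we have $F_k(z_k)=0$. On the annuli $B_{2R_k}(q^k_j)\setminus B_{R_k}(q^k_j)$ it is $O(e^{-cR_k})$, by Lemma \ref{decay}. On $B_{R_k}(q_j^k)$, in coordinates centered at $q^k_j$, the functions $e^{\Gamma_k}-e^{\Gamma_{\hat\nu^j}}$ and $g_k-g_{\hat\nu^j}$ are supported in a fixed disc and tend to zero uniformly. The same is then true of $F_k(z_k)$ there. Hence $\|F_k(z_k)\|_{L^2}\to0$.

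\emph{The linear estimate.} On the support of $\chi_j$, the coefficient of $L_k$ differs by $o(1)$, uniformly, from $f'(\psi^j(\cdot-q_j^k))$ if $j\ge1$, and from $f'(a_*)$ if $j=0$. The operators $\Delta-f'(\psi^j)$ are invertible by assumption. By Fourier analysis, the inverse of $\Delta-f'(a_*)$ is bounded from $L^2(X_k)$ to $H^2(X_k)$, uniformly in $k$. Since $h=\sum_j\chi_j(\chi_jh)$, we obtain
\[
\|h\|_{H^2}\le C\sum_{j=0}^l\|L_k(\chi_jh)\|_{L^2}+o(1)\|h\|_{L^2}\le C\|L_kh\|_{L^2}+o(1)\|h\|_{H^1}.
\]
So for large $k$,
\begin{equation}\label{inv}
\|h\|_{H^2}\le C_2\|L_kh\|_{L^2}.
\end{equation}
As $L_k$ is self-adjoint, it is an isomorphism from $H^2$ onto $L^2$.

\emph{The nonlinear problem.} Write $F_k(z_k+h)=F_k(z_k)+L_kh-\mathcal R_k(h)$. Then $\mathcal R_k(0)=0$, and pointwise
\begin{equation}\label{rem}
|\mathcal R_k(h)-\mathcal R_k(\tilde h)|\le C_3\rho\,|h-\tilde h|\qquad\text{if }|h|,|\tilde h|\le\rho\le1 .
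\end{equation}
Fix $\rho\le 1$ with $C_2C_3\rho\le1/2$. For large $k$, the map $h\mapsto L_k^{-1}\big(\mathcal R_k(h)-F_k(z_k)\big)$ is a contraction of the closed ball of radius $2C_2\|F_k(z_k)\|_{L^2}$ in $H^2$. Its fixed point $h_k$ gives a solution $w_k=z_k+h_k$ of \eqref{weq}, and $\|h_k\|_{L^\infty}\to0$.

This solution is topological. In the plane, this is because $H^2$ functions vanish at infinity. On the tori, $|w_k|\le\ln2$ and $\Gamma_k=a_*$ outside $l$ discs of fixed radius, while $|X_k|\to\infty$.

If $\Gamma_k+z_k+\tilde h$ is another topological solution with $|\tilde h|\le\rho$, then $\tilde h\in H^2$; in the plane this follows from Lemma \ref{decay}. By \eqref{inv} and \eqref{rem}, $\|h_k-\tilde h\|_{H^2}\le\frac12\|h_k-\tilde h\|_{L^2}$. Hence $\tilde h=h_k$.

\emph{Stability.} Let $Q(h)=\int_{X_k}\|\nabla h\|^2+\langle f'(\Gamma_k+w_k)h,h\rangle$. Since $\sum\chi_j^2=1$,
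\[
Q(h)=\sum_{j=0}^lQ(\chi_jh)-\sum_{j=0}^l\int_{X_k}|\nabla\chi_j|^2\|h\|^2 .
\]
If the $\psi^j$ are strictly stable, the comparison of coefficients made above gives $Q(\chi_jh)\ge c\|\chi_jh\|_{H^1}^2$ for all $j$ and large $k$. Therefore $Q(h)\ge(c-o(1))\|h\|_{H^1}^2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{count}.} Suppose that $\mathcal T_j$ contains a sequence of distinct elements $u_k$. Apply the two lemmas with $X_k=\R^2$, $\nu^k=\hat\nu^j$ and $l=1$. Along a subsequence, there is $\psi\in\mathcal T_j$ such that $u_k-\Gamma_k-z_k^\psi\to0$ uniformly. Also $\psi-\Gamma_k-z_k^\psi\to0$ uniformly. By Lemma \ref{glue}, $u_k=\psi$ for all large $k$ in the subsequence, a contradiction. So each $\mathcal T_j$ is finite.

For large $k$, Lemma \ref{glue} attaches a topological solution to each of the finitely many $\psi\in\mathcal T_1\times\dots\times\mathcal T_l$. Different $\psi$ give different solutions, because the limits about some center differ. If there were a further topological solution for infinitely many $k$, Lemma \ref{compact} would place a subsequence of these within distance $o(1)$ of $\Gamma_k+z_k^\psi$ for some $\psi$. This contradicts the uniqueness in Lemma \ref{glue}.\qed

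\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} Suppose that the statement fails for $C_0=k$, for every integer $k\ge2$, and rescale the corresponding problems to $X_k$. In the case of a torus, $\e_k<1/k$. Along a subsequence the numbers $N_i$ are constant and, by \eqref{sep}, each rescaled distance between two vortex points tends to $0$ or to $\infty$.

We are thus in the setting of this section, and each $\hat\nu^j$ can be taken to be concentrated at the origin. (If there are no vortices, then $l=0$ and $z_k^\psi=0$.) By Theorem \ref{one}, each $\mathcal T_j$ consists of one element, which is strictly stable. By Lemmas \ref{compact} and \ref{glue}, for large $k$ there is exactly one topological solution, and it is strictly stable. This contradicts the choice of the sequence.\qed

\end{document}
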